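# Loop spaces of (n−1)-connected (2n+1)-manifolds with finite middle homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu decomposed the loop space of an $(n-1)$-connected $(2n+1)$-manifold whose middle homology has positive rank. We remove the rank hypothesis, in every dimension and at every prime. We also classify the resulting loop spaces up to homotopy, except when $n$ is odd and the 2-torsion of the finite group $H_n$ is exactly $\mathbb Z/2$. In contrast to the positive rank and odd torsion cases, homology alone does not determine the answer. Two further invariants of the linking form are needed.

## 1. Introduction

Fix $n\ge2$. Throughout, $M$ is an $(n-1)$-connected Poincaré complex of dimension $2n+1$, for example a closed manifold. Write $H_n(M;\mathbb Z)=\mathbb Z^r\oplus G$ with $G$ finite. Equivalences are equivalences of spaces, and $\simeq_p$ means equivalence after localization at $p$.

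### Previous results

* For $r\ge1$, Basu [Ba, Theorem B] and Beben–Theriault [BT] proved
$$\Omega M\simeq\Omega\Big((S^n\times S^{n+1})\vee\bigvee_{r-1}(S^n\vee S^{n+1})\vee M(G,n)\Big).$$
* For $r=0$, $n$ odd and $|G|$ odd, Beben–Wu [BW] ($n\ge5$) and Huang–Theriault [HT, Theorem 1.1] ($n\ge3$) decomposed $\Omega M$ and showed that its homotopy type depends only on $G$. The paper [HT] also contains partial results with 2-torsion, which we do not use.
* The later general theorems of [ST], [Hu] and [BCHST] need homology classes of infinite order below the top dimension, so they do not apply when $r=0$.

To my knowledge, the case $r=0$ was therefore open for even $n$, including simply connected 5-manifolds, and open in general at the prime 2. **From now on $r=0$.**

### New results

Put $P^k(s)=S^{k-1}\cup_s e^k$ and $P(s)=P^{n+1}(s)$. Let $\kappa\in\pi_{2n}P^{2n}(s)$ be $\eta$ on the bottom cell if $s\equiv2\pmod4$, and zero otherwise. Put
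$$C(s)=P^{2n}(s)\cup_\kappa e^{2n+1}.$$

Let $b$ be the linking form, and let $q$ be the exponent of $G_{(2)}$. Define $\epsilon,\delta\in\{0,1\}$ as follows.

* $\epsilon=1$ if and only if $q>1$ and $b(y,y)$ has order $q$ for some $y\in G_{(2)}$.
* $\delta=1$ if and only if $n\equiv1\pmod4$, $q=4$, and $b(y,y)\ne0$ for some $y$ of order 2.

We will see that $\epsilon=1$ forces $n$ to be odd, or $n=q=2$.

**Theorem A.** *Let $n$ be even and let $G\neq0$ have exponent $\ell$. If $n=2$, assume $\epsilon=0$. Then $G\cong(\mathbb Z/\ell)^2\oplus G'$, and integrally*
$$\Omega M\simeq\Omega\Big(\big(P(\ell)\times P(\ell)\big)\vee C(\ell)\vee M(G',n)\Big).$$
*At each odd prime, the corresponding local statement holds without the assumption on $\epsilon$.*

For $n$ odd and $s$ even, let $V_s$ be the unit sphere bundle of the pullback of $TS^{n+1}$ along a map of degree $s/2$. For $n=2$, let $V_2=SU(3)/SO(3)$. Write $V_s\simeq P(s)\cup_{g_s}e^{2n+1}$.

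**Theorem B.** *Let $n\geq 2$ be arbitrary, let $G_{(2)}\ne0$ have exponent $q$, and put $P=P(q)$.*

1. *If $G_{(2)}\cong(\mathbb Z/q)^2\oplus G'$, put $Z=M(G',n)$. Then*
$$\Omega M\simeq_2\Omega P\times\Omega\Big(K\vee\big(\Omega P\wedge(C(q)\vee Z)\big)\Big).$$
*Here $K=(P\vee Z\vee P^{2n}(q))\cup e^{2n+1}$ has attaching map $\epsilon q g_q+4\delta g_2+\kappa$. The three terms lie in $P$, in one summand $P(2)$ of $Z$, and in $P^{2n}(q)$; terms with coefficient zero are omitted.*
2. *If $q\ge4$ and $\epsilon=1$, put $V=V_q$ when $\delta=0$ and $V=V_4\# V_2$ when $\delta=1$. Then $G_{(2)}\cong H_n(V)\oplus G''$ and*
$$\Omega M\simeq_2\Omega\big(V\vee M(G'',n)\big).$$
3. *If neither (1) nor (2) applies, then $G_{(2)}\cong\mathbb Z/2$, and $\Omega M_{(2)}$ is not a product of two noncontractible spaces.*

Call $(n,q)$ *exceptional* if $n=3$ and $q\ge8$, or $n=7$ and $q\ge16$.

**Theorem C.** *Let $M,M'$ have finite middle homology groups $G,G'$. If $n$ is odd, assume $G_{(2)}\not\cong\mathbb Z/2$. Then $\Omega M\simeq\Omega M'$ if and only if $G\cong G'$, $\delta(M)=\delta(M')$, and either $\epsilon(M)=\epsilon(M')$ or $(n,q)$ is exceptional.*

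Combined with Basu's theorem, this shows that for even $n\ge4$ the group $H_n(M)$, finite or not, is a complete invariant of $\Omega M$.

This fails for every odd $n$. Compare $V_4\#V_4$ with the boundary of a handlebody with intersection matrix $\left(\begin{smallmatrix}0&4\\4&0\end{smallmatrix}\right)$. They have the same homology, but §7 shows that their groups $\pi_{2n}$ have different orders.

One question remains open. For $n$ odd and $G_{(2)}\cong\mathbb Z/2$, I do not know whether the indecomposable space $\Omega M_{(2)}$ is always $(\Omega V_2)_{(2)}$.

Building decompositions from Samelson products and checking them in loop homology is the method of Cohen–Moore–Neisendorfer [CMN]. The subgroup $\Lambda$ of §3 generalizes the extension of the attaching map over a Moore space used in [HT].

## 2. Preliminaries

We freely use the James splitting, the Hilton–Milnor theorem and the EHP sequence [Wh, To]. Write $Y\ltimes Z=Y_+\wedge Z$. This is equivalent to $Z\vee(Y\wedge Z)$ when $Z$ is a suspension. Ganea's theorem gives
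$$\Omega(Y\vee Z)\simeq\Omega Y\times\Omega(\Omega Y\ltimes Z).\tag{2.1}$$
Suppose $Z\to M\to N$ is a cofibration, $Z$ is a suspension, and $\Omega M\to\Omega N$ has a right homotopy inverse. Then [BT, Proposition 3.5] gives
$$\Omega M\simeq\Omega N\times\Omega(\Omega N\ltimes Z).\tag{2.2}$$

Let $w_k\in\pi_{2k-1}S^k$ be the Whitehead square. We use these classical facts [Hi, HW]:

* $w_k\eta=0$ for $k\equiv3\pmod 4$, and $w_k\eta\ne0$ for $k\equiv0\pmod4$.
* For $k\equiv1\pmod4$ with $k\ge5$, $w_k$ is a suspension but not a double suspension.

**Lemma 2.1.** *Let $Y,Y'$ be loop spaces of simply connected finite complexes, both equivalent to $\Omega S^{2n+1}$ after inverting $\ell$. If $Y\simeq_pY'$ for every $p\mid\ell$, then $Y\simeq Y'$.*

*Proof.* Fix generators of the two groups $\pi_{2n}/\text{torsion}\cong\mathbb Z$. Each of the finitely many local equivalences acts on them by a unit of the relevant ring. Composing with loop power maps and their inverses, we make all these units 1. The equivalences then agree on the rationalizations, which are $K(\mathbb Q,2n)$. They glue by the fracture square. ∎

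So fix a prime $p$. Collapsing the Moore spaces at the other primes is a $p$-local equivalence onto a Poincaré complex. We may thus **assume that $G$ is a nonzero $p$-group**, of exponent $q$, with $m$ cyclic summands of order $q$. For odd $p$ put $\epsilon=\delta=0$. Homology has coefficients in $\mathbb F_p$ unless stated otherwise.

Put $X(s)=P^n(s)$. A basis $y_i$ of $H^{n+1}(M;\mathbb Z)\cong G$, with orders $q_i$, gives
$$M=\overline M\cup_fe^{2n+1},\qquad\overline M=\bigvee_iP_i,\qquad P_i=\Sigma X_i,\quad X_i=X(q_i).$$
Let $\iota_i:P_i\to\overline M$ be the inclusion, and let $f_i$ be the projection of $f$ to $P_i$.

Up to sign, the cup product $H^n\otimes H^{n+1}\to\mathbb F_p$ has matrix
$$a_{ij}=q_i\,b(y_i,y_j)\bmod p.$$
This matrix is invertible, and $a_{ij}=0$ if $q_i>q_j$. So its *top block*, where $q_i=q_j=q$, is a nonsingular $(-1)^{n+1}$-symmetric form on $\mathbb F_p^m$. Every change of basis of this block lifts to $G$.

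For even $n$ we have $2b(y,y)=0$, so $a_{ii}=0$ unless $q_i=2$. For $p=2$, expanding $b(y,y)$ in the basis gives:

* $\epsilon=1$ exactly when $a_{ii}\ne0$ for some $i$ with $q_i=q$;
* if $q=4$ and $n\equiv1\pmod4$, then $\delta=1$ exactly when $a_{ii}\ne0$ for some $i$ with $q_i=2$.

By the Bott–Samelson theorem, $H_*\Omega\overline M=T(U)$. Here $U=\bigoplus U_i$ and $U_i=\widetilde H_*X_i=\langle u_i,v_i\rangle$, with $|u_i|=n-1$ and $|v_i|=n$. Let $I$ be the augmentation ideal.

For $g\in\pi_{2n}\overline M$, let $\omega(g)\in I^2$ be the Hurewicz image of its adjoint. Its quadratic part is dual to the cup product in the mapping cone. So $u_iv_j$ and $v_ju_i$ have coefficients $\pm a_{ij}$ in $\omega=\omega(f)$.

For $g\in\pi_{2n}P(s)$, let $c(g)$ be the coefficient of $uv$ in $\omega(g)$. Then $c$ is additive and $c(f_i)=\pm a_{ii}$. For $p=2$, Poincaré duality gives $c(g_s)=1$.

Order the letters in any way. Order the words of each degree by declaring shorter words larger, and then lexicographically. The next lemma is a case of Anick's criterion [An].

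**Lemma 2.2.** *$H_*\Omega M=T(U)/(\omega)$. If $xy$ is the largest word in $\omega$, the words not containing $xy$ form a basis. The Poincaré series is $(1-U(t)+t^{2n-1})^{-1}$.*

*Proof.* By Adams–Hilton [AH], $H_*\Omega M$ is the homology of $T(U,\zeta)$ with $dU=0$ and $d\zeta=\omega$. Filter by the word order, treating $\zeta$ as $xy$. The associated graded complex has $d\zeta=xy$.

Since $|x|\ne|y|$, occurrences of $xy$ cannot overlap. So this complex is a sum, over words, of tensor powers of the acyclic complex $\zeta\mapsto xy$, with one factor for each occurrence. Its homology has the stated basis, which consists of cycles of the original complex. This gives the first two claims. Taking the Euler characteristic with respect to the number of $\zeta$'s gives the series. ∎

Finally, suppose $\alpha:Y\to\Omega\overline M$ sends $\widetilde H_*Y$ into $I^k$. By the formula for the commutator in a Hopf algebra, the Samelson product $X_i\wedge Y\to\Omega\overline M$ satisfies
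$$x\otimes y\longmapsto[x,\alpha_*y]\pmod{I^{k+2}}.\tag{2.3}$$

## 3. The attaching map

Write $\mathbf i:S^n\to P(s)$ for the bottom cell and $\pi:P(s)\to S^{n+1}$ for the pinch map. Let $\mathbf j$ be the bottom cell of $\Sigma X(s)\wedge X(s')$. We recall standard facts about Moore spaces, for powers $s\le s'$ of $p$. All of them hold in the stable range.

* Unless $s=s'=2$, we have $\Sigma X(s)\wedge X(s')\simeq P^{2n+1}(s)\vee P^{2n}(s)$. Its $\pi_{2n}$ is $\mathbb Z/s\oplus\mathbb Z/(2,s)$, and the second summand is generated by $\mathbf j\eta$.
* For $s=s'=2$ this group is $\mathbb Z/4$, and twice a generator is $\mathbf j\eta$.
* For $n\ge3$, the multiples $[k]$ of the identity of $P(s)$ satisfy $[s]=0$ if $s\ne2$. If $s=2$, then $[2]=\mathbf i\eta\pi$ and $[4]=0$.

Put $D=\Sigma X(q)\wedge X(q)$. Then
$$D\simeq(P^{2n}(q)\vee S^{2n})\cup_{\kappa+qh}e^{2n+1},\tag{3.1}$$
where $h$ denotes the inclusion of $S^{2n}$. Any element of $\pi_{2n}D$ with nonzero mod $p$ Hurewicz image can serve as $h$, after a self-equivalence of $D$. That image $\bar h$ is a unit multiple of $u\otimes v\pm v\otimes u$. The cofibre of $h$ is $C(q)$.

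For a space $Y$, define
$$\Lambda(Y)=\{\psi\circ h\mid\psi:D\to Y\}\subset\pi_{2n}Y.$$
Let $J(Y)=\{\gamma\eta\mid\gamma\in\pi_{2n-1}Y,\ 2\gamma=0\}$ if $q=2$, and let $J(Y)=0$ otherwise. By (3.1),
$$\Lambda(Y)=\{g\mid qg\in J(Y)\}.\tag{3.2}$$
In particular $\Lambda$ is a natural subgroup.

**Lemma 3.1.** *Let $s\le q$ be a power of $p$, and let $g\in\pi_{2n}P(s)$.*

(a) *If $p$ is odd or $c(g)=0$, then $g\in\Lambda$.*

(b) *If $s<q$, then $g\in\Lambda$, except possibly when $(s,q)=(2,4)$ and $n\equiv1\pmod4$.*

(c) *Let $p=2$ and $n$ be odd. The elements $sg_s$ ($s\ge4$) and $4g_2$ have the form $[1,1]\circ2\xi$, where $[1,1]$ is the Whitehead square of the identity. Moreover $4g_2=\mathbf iw_n\eta$.*

(d) *If $n\ge4$ is even and $s=2$, then $c(g)=0$.*

*Proof.* First let $n=2$. The fibre of $\pi$ has the form $F=S^2\cup e^4\cup e^6\cup\cdots$ [Gr]. The group $\pi_4F$ is finite and $\pi_4(F,S^2)=\mathbb Z$, so $\pi_4S^2\to\pi_4F$ is onto. Hence the $p$-group $\pi_4P(s)$ has order dividing 4. For $s=2$, the kernel of $c$ has order at most 2, because $c(g_2)=1$. This proves (a) and (b).

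Now let $n\ge3$. Define $H(g)\in\pi_{2n}(\Sigma X(s)\wedge X(s))$ by
$$(\iota_1+\iota_2)\circ g=\iota_1g+\iota_2g+[\iota_1,\iota_2]H(g).$$
Comparing coefficients of $u_1v_2$ shows that $H(g)$ has zero mod $p$ Hurewicz image exactly when $c(g)=0$. Since $X(s)$ is a suspension, induction on $k$ gives the distributive law
$$[k]\circ g=kg+\tbinom k2[1,1]H(g).\tag{3.3}$$

If $s\ne2$, take $k=s$. We get $sg=-\binom s2[1,1]H(g)$. This vanishes if $p$ is odd or $c(g)=0$, and it is always killed by 2. If $s=2$, take $k=4$. We get
$$4g=-6[1,1]H(g)=c(g)\,\mathbf iw_n\eta.$$
This proves (c), and it proves (a) except when $s=q=2$. Part (b) will follow once (d) is known, because $w_n\eta=0$ for $n\equiv3\pmod4$.

Let $s=2$. The class $\pi g\in\pi_{2n}S^{n+1}$ is stable, lies in stem $n-1\ge2$, and is killed by 2. It is therefore not detected by $Sq^n$: by Adams [Ad], such classes in stems $\geq 2$ occur only in stems 3 and 7, where their orders are divisible by 8.

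For even $n$ and $x\in H^n$, Browder's formula [Br] says that the second Bockstein of $x^2$ is $x\,Sq^1x+Sq^nSq^1x$, modulo the image of $Sq^1$. In $P(2)\cup_ge^{2n+1}$ we have $H^{2n}=0$. So $x\,Sq^1x=Sq^nSq^1x=0$, which proves (d).

It remains to prove (a) for $s=q=2$. As $\pi g$ is not detected by $Sq^n$, we can write $\pi g=\Sigma\alpha$ with $\alpha\in\pi_{2n-1}S^n$ of Hopf invariant zero. So $\alpha=\Sigma\alpha'$. By the Barratt–Hilton formula, both $\eta\circ\Sigma\alpha$ and $\alpha\circ\eta$ suspend to $\pm\eta_2\wedge\alpha'$. By the EHP sequence they differ by a multiple of $w_n\eta$.

If $c(g)=0$, then $H(g)\in\{0,\mathbf j\eta\}$. So (3.3) gives
$$2g=\mathbf i\eta\pi g-[1,1]H(g)=(\mathbf i\alpha+k\,\mathbf iw_n)\eta$$
for some $k$. Finally $2\mathbf i\alpha=(2\mathbf i)\alpha=0$ and $2\mathbf iw_n=[2\mathbf i,\mathbf i]=0$. Thus $g\in\Lambda$. ∎

By (d) and skew-symmetry, $\epsilon=1$ implies that $n$ is odd or $n=q=2$. So $g_q$ is defined whenever $\epsilon=1$.

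Let $\chi:P(q)\to\overline M$ be the sum of those $\iota_i$ with $q_i=q$ and $a_{ii}\ne0$. Let $\chi':P(2)\to\overline M$ be the analogous sum over $q_i=2$.

**Proposition 3.2.** *We have $f\equiv\epsilon\,\chi g_q+\delta\,\chi'g_2\pmod{\Lambda(\overline M)}$.*

*Proof.* By Hilton–Milnor, the kernel of $\pi_{2n}\overline M\to\prod\pi_{2n}P_i$ is a sum of groups $\pi_{2n}(\Sigma X_i\wedge X_j)$ and, if $n=2$, groups $\pi_4(\Sigma X_i\wedge X_j\wedge X_k)$. Each of these is either killed by $q$ or generated by $h$. So the kernel lies in $\Lambda$.

It thus suffices to check the congruence after projecting to each $P_i$. There it follows from Lemma 3.1(a) and (b), applied to $f_i$ or to $f_i-g_{q_i}$. ∎

Let $\psi:D\to P(q)$ be a map. Its adjoint sends $\widetilde H_*(X(q)\wedge X(q))=\langle uu,uv,vu,vv\rangle$ into $I^2$. Indeed, the only possible linear term is $uu\mapsto v$ for $n=2$, and $v$ is not the reduction of an integral class.

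Let $\hat\psi$ be the quadratic part of this homomorphism. By the James splitting it is induced by a stable self-map of $X(q)\wedge X(q)$. So it commutes with Bocksteins and dual Steenrod operations.

**Lemma 3.3.** *Let $p=2$.*

(a) *We have $\hat\psi(vv)=c(\psi h)\,vv$. If $q=2$, then also $\hat\psi(uu)=c(\psi h)\,uu$.*

(b) *Suppose $g,g'\in\pi_{2n}P(q)$ satisfy $c(g)=0$ and $c(g')=1$. Then $g=\psi h$ for some $\psi$ with $\hat\psi=0$.*

*Proof.* We have $\hat\psi(uv+vu)=c(\psi h)(uv+vu)$. The Bockstein that detects $\mathbb Z/q$ sends $vv$ to $uv+vu$. For $q=2$ we also have $Sq^2_*(vv)=uu$. This gives (a).

For (b), choose $\psi$ with $\psi h=g$, using Lemma 3.1(a). Then $\hat\psi$ kills $vv$ and $uv+vu$. If $q\ge4$, we may take $\psi$ trivial on $P^{2n}(q)$, and then $\hat\psi=0$.

If $q=2$, then $\hat\psi(uu)=0$. So $\hat\psi(uv)$ has zero Bockstein and is a multiple of $uv+vu$. If it is nonzero, add to $\psi$ the composite $D\to S^{2n}\xrightarrow{g'}P(2)$, where the first map is the pinch map on $P^{2n}(2)$ and is trivial on $h$. ∎

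## 4. Two summands of maximal order

**Proposition 4.1.** *Suppose that $m\ge2$, and that $p=2$ or $n$ is even. Then the formula of Theorem B(1) holds at $p$.*

*Proof.* Write $X=X(q)$, $P=P(q)$ and $C=C(q)$.

**Step 1: choice of basis.** The top block has a nonzero isotropic vector. For odd $p$ the form is alternating. For $p=2$ the function $x\mapsto a(x,x)$ is linear and $m\geq2$. So we can arrange that
$$q_1=q_2=q,\qquad a_{11}=0,\qquad a_{12}\ne0.$$
Write $\overline M=P_1\vee B$ with $B=P_2\vee Z$, and put $U_Z=\bigoplus_{i\ge3}U_i$. By Hilton–Milnor,
$$f=f_B+[\iota_1,\iota_2]h+f'.$$
Here $f_B\in\pi_{2n}B$. The element $f'$ is a sum of $\iota_1f_1$, terms $[\iota_1,\iota_j]\xi_j$ with $j\ge3$, and, if $n=2$, terms factoring through triple Whitehead products. The class $h$ has nonzero Hurewicz image $\bar h\in U_1\otimes U_2$, because $a_{12}\neq0$.

By Lemma 3.1(a) and the proof of Proposition 3.2, each Hilton–Milnor component of $f'$ extends over $h$ within its own summand. If $a_{22}\ne0$, then $p=2$. In that case we use Lemma 3.3(b), with $g'=f_2$, to choose the extension of $f_1$ with zero quadratic part.

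Let $\Phi:D\to\overline M$ be $[\iota_1,\iota_2]$ plus the sum of these extensions. Since $h$ is a suspension,
$$f=f_B+\Phi h.$$

**Step 2: construction of the map.** The tensor $\bar h$ is nondegenerate, so $h:S^{2n}\to X\wedge\Sigma X$ is a Spanier–Whitehead duality. By the triangle identity, $1_X\wedge h$ has a stable left inverse. So $X\wedge D\to X\wedge C$ has a stable section.

Now $\dim(X\wedge C)=3n+1\le6n-5$, and $X\wedge D$ is $(3n-3)$-connected. By Freudenthal's theorem, the stable section is represented by a map $\sigma:X\wedge C\to X\wedge D$. After shifting degrees,
$$U_1\otimes U_1\otimes U_2=\operatorname{im}\sigma_*\oplus(U_1\otimes\bar h).\tag{4.1}$$

The space $C$ is a suspension, and hence so is
$$E=B\vee D\vee\bigvee_{k\ge1}X^{\wedge k}\wedge(C\vee Z).$$
Writing $\mathrm{ad}=[\iota_1,-]$, map $E$ to $\overline M$ by:

* the inclusion on $B$, and $\Phi$ on $D$;
* $\mathrm{ad}^k(\iota_Z)$ on $X^{\wedge k}\wedge Z$;
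* $\mathrm{ad}^{k-1}\big([\iota_1,[\iota_1,\iota_2]]\circ\sigma\big)$ on $X^{\wedge k}\wedge C$.

This extends to a map $F=E\cup_{f_B+h}e^{2n+1}\to M$. Multiplying loops gives
$$\mu:\Omega F\times\Omega P_1\longrightarrow\Omega M.$$

**Step 3: $\mu_*$ is onto.** Give the letters of $U_1$ weight $0$ and those of $U_Z$ weight $-3$. Give the letters of $U_2$ weight $1$ if $a_{22}=0$, and weight $-1$ otherwise. The *leading part* of an element of $T(U)$ is obtained by keeping its shortest words and, among these, those of greatest weight.

Let $\lambda(x\otimes y)=[x,y]$. The leading part of $\omega$ is $\omega_0=\lambda(\bar h)$. Indeed:

* there is no $U_1U_1$ term;
* quadratic terms involving $U_Z$ have smaller weight;
* a $U_2U_2$ term occurs only when $U_2$ has weight $-1$.

Likewise, the adjoint of $\Phi$ sends each nonzero $x\in U_1\otimes U_2$ to an element with leading part $\lambda(x)$. The other quadratic terms involve $U_Z$ or lie in $U_1U_1$. By Step 1, the latter occur only when $U_2$ has weight $+1$.

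By (2.3), the leading parts of the images of the generators of $H_*\Omega E$ therefore span
$$Q=U_2+[U_1,U_2]+\sum_{k\ge0}\operatorname{ad}(U_1)^k(U_Z+R),$$
where $R$ is the image of $\operatorname{im}\sigma_*$ under $x\otimes y\otimes z\mapsto[x,[y,z]]$.

Work in $A_0=T(U)/(\omega_0)$. There (4.1) gives $R=[U_1,[U_1,U_2]]$, so $[U_1,Q]\subset Q$. Let $S$ be the subalgebra generated by $Q$. Then $S\cdot T(U_1)$ contains 1 and is closed under left multiplication by every letter. Hence $A_0=S\cdot T(U_1)$.

So, modulo $(\omega_0)$, every word is a combination of products of leading parts followed by words in $U_1$, all of the same length and weight as the given word. Replace each leading part, including $\omega_0$, by the full element. The error consists of words that are longer, or of the same length and smaller weight. Each degree contains finitely many words, so induction shows that $\mu_*$ maps onto $T(U)/(\omega)$.

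**Step 4: counting.** Let $x=t^{n-1}+t^n$, and let $y$ be the Poincaré series of $U_Z$. In the Adams–Hilton model of $F$, the new generator has differential $\bar h$ plus decomposables. So it cancels one generator of the tensor algebra $H_*\Omega E$. Hence $H_*\Omega F$ is a tensor algebra on generators with series
$$\phi=x+\frac{x^2-t^{2n-1}+y}{1-x}.$$
We compute
$$(1-\phi)(1-x)=1-2x-y+t^{2n-1}.$$
By Lemma 2.2, the source and target of $\mu_*$ have the same Poincaré series. So $\mu_*$ is bijective. Both spaces are connected H-spaces of finite type, so $\mu$ is a $p$-local equivalence.

**Step 5: identification of $F$.** By the James splitting,
$$F\simeq K'\vee\big(\Omega P\wedge(C\vee Z)\big),\qquad K'=(B\vee D)\cup_{f_B+h}e^{2n+1}.$$
For any $\psi:D\to B$, the self-equivalence $(1_B,\,1_D+\psi)$ of $B\vee D$ changes $f_B$ by $\psi h$. Projecting Proposition 3.2 to $B$, we may therefore assume $f_B=\epsilon\chi g_q+\delta\chi'g_2$. Note that $\chi$ lands in $B$, because $a_{11}=0$.

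After changing the splitting of $B$, the maps $\chi$ and $\chi'$, when they occur, are inclusions of distinct wedge summands. Cancelling the sphere $h$ of (3.1) against the new cell gives
$$K'\simeq(B\vee P^{2n}(q))\cup_{\kappa-qf_B}e^{2n+1}.$$
Since $\kappa=-\kappa$, this is equivalent to $K$. ∎

This proves Theorem B(1).

**Proof of Theorem A.** Let $p\mid\ell$. The top block at $p$ is alternating and nonsingular, so $m\ge2$. For odd $p$ this needs no assumption on $\epsilon$.

Proposition 4.1 applies with $K=P\vee Z\vee C$. Using (2.1) twice,
$$\begin{aligned}\Omega M&\simeq_p\Omega P\times\Omega\big(P\vee(\Omega P\ltimes(C\vee Z))\big)\\&\simeq\Omega P\times\Omega P\times\Omega\big((\Omega P\times\Omega P)\ltimes(C\vee Z)\big)\\&\simeq\Omega\big((P\times P)\vee C\vee Z\big).\end{aligned}$$
This is the localization of the asserted formula at $p$. Lemma 2.1 gives the integral statement. ∎

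## 5. Proof of Theorem B(2)

Here $p=2$, $q\ge4$ and $\epsilon=1$, so $n$ is odd. Define $W$ and $\Theta\in\pi_{2n}\Sigma W$ by
$$(W,\Theta)=\begin{cases}(X(q),\ qg_q)&\text{if }\delta=0,\\(X(4)\vee X(2),\ 4g_4+4g_2)&\text{if }\delta=1.\end{cases}$$
Index the summands of $W$ by 1 and 2 in this order, and write $U=\widetilde H_*W$. Put $L=\Sigma W\cup_\Theta e^{2n+1}$. We will compare $M$ and $V$ by mapping $L$ to both.

**Lemma 5.1.** *We have $L\simeq\Sigma W^+$ for a complex $W^+=W\cup e^{2n}$. Its top class $z$ is spherical in $\Sigma^2W^+$, and $z\otimes z$ is spherical in $\Sigma W^+\wedge W^+$.*

*Proof.* Put $X=X(q)$. The James–Hopf invariant of $qg_q$ vanishes, since $q$ kills $\pi_{2n}D$. For $n\ge5$, the metastable EHP sequence gives $qg_q=\Sigma\theta$.

For $n=3$ we check the needed exactness directly. Let $F$ be the fibre of the James–Hopf map $\Omega\Sigma X\to\Omega D$, and consider the mod 2 cohomology Serre spectral sequence. A differential leaving $E^{0,k}$ with $k\le5$ can only land in the bottom row or in $E^{4,2}$.

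The bottom row is not hit in these degrees, because the James–Hopf map is onto in homology there. The group $E^{4,2}$ is not hit either. It maps isomorphically to the corresponding group for the 2-local fibration $S^2\to\Omega S^3\to\Omega S^5$, whose spectral sequence collapses.

Counting dimensions, $X\to F$ is a homology isomorphism through degree 5. So $\pi_5X\to\pi_5F$ is onto, and again $qg_q=\Sigma\theta$.

If $\delta=1$, write $w_n=\Sigma\tau$, so that $4g_2$ is the suspension of $\tau\eta$ on the bottom cell of $X(2)$. Form $W^+$ by attaching a cell along $\theta$ if $\delta=0$, and along $\theta+\tau\eta$ if $\delta=1$. This cell lies in a subcomplex $Y=Y_0\cup e^{2n}$, where $Y_0=X$ or $X\vee S^{n-1}$ respectively. Whitehead products suspend trivially. So by Lemma 3.1(c), $z$ is spherical in $\Sigma^2Y$.

We claim that $\Theta\wedge1_Y$ is null. Smashing a commutator of loops with a point $y\in Y$ gives the commutator of the two loops each smashed with $y$. So $[1,1]\wedge1_Y$ factors through $1\wedge\bar\Delta$, where $\bar\Delta:Y\to Y\wedge Y$ is the reduced diagonal. By Lemma 3.1(c), $\Theta=[1,1]\circ2\xi$. Hence $\Theta\wedge1_Y$ factors through $2\Sigma^{2n}\bar\Delta$, a map in the stable range.

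For dimensional reasons, $\bar\Delta$ factors as
$$Y\to S^{2n}\to Y_0\wedge Y_0\subset Y\wedge Y.$$
Stably, $Y_0\wedge Y_0$ is a wedge of copies of $P^{2n}(q)$, $P^{2n-1}(q)$ and $S^{2n-2}$. Since $4\mid q$, their groups $\pi^s_{2n}$ are $\mathbb Z/2$, $(\mathbb Z/2)^2$ and $\mathbb Z/2$. So $2\Sigma^{2n}\bar\Delta=0$, proving the claim.

Consequently
$$L\wedge Y\simeq(\Sigma W\wedge Y)\vee\Sigma^{2n+1}Y.$$
The top class of this space is spherical, and it maps to $z\otimes z$. ∎

**Proposition 5.2.** *Let $N=\Sigma W\cup_ge^{2n+1}$ satisfy $\omega(g)=\sum_i[u_i,v_i]$. Let $\varphi:L\to N$ be the identity on $\Sigma W$ and have degree $q$ on the top cell. Then:*

(a) *The map $(\Omega\varphi)_*:T(U,z)\to A=T(U)/(\omega(g))$ sends $z$ to $v_1^2$.*

(b) *The map $\Omega\varphi$ has a 2-local right homotopy inverse.*

*Proof.* (a) The integral Adams–Hilton model of $N$ is $\mathbb Z\langle u_i,v_i,\zeta\rangle$ with $dv_i=q_iu_i$. The coefficient $\alpha_{ij}$ of $u_iv_j$ in $d\zeta$ is odd exactly when $i=j$.

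The image of the integral class $z$ has homology suspension $q[N]$. So it is represented by a cycle
$$\pm q\zeta+\sum\xi_{ij}v_iv_j+k\,u_1^3.$$
The last term can occur only for $n=3$, where $\delta=0$. The coefficient of $u_iv_j$ in the differential of this cycle gives $q_i\xi_{ij}=\pm q\alpha_{ij}$. Thus $\xi_{11}$ is odd and all other $\xi_{ij}$ are even.

For $n=3$, the mod 2 coproduct of $u_1^3$ contains $u_1\otimes u_1^2$. The coproducts of $v_1^2$ and of the image of $z$ do not. So $k$ is even, which proves (a).

(b) By Lemma 2.2, the words not containing $v_1u_1$ form a basis of $A$.

Define a *pattern* to be a string in the symbols $u_1,U_1,z,U_2$ made of blocks $z^k$ or $u_1^aU_1z^k$ ($a,k\ge0$), with consecutive blocks separated by one symbol $U_2$. If $\delta=0$ there is only one block. Replace $z$ by $v_1^2$, and each symbol $U_i$ by either $u_i$ or $v_i$. As the pattern and the choices vary, this lists every basis word exactly once.

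For a pattern $\Pi$ of length $j\ge2$, let $Y_\Pi$ be the corresponding smash product of the spaces $S^{n-1},X_1,S^{2n},X_2$. We construct a map
$$\Sigma Y_\Pi\to\Sigma(W^+)^{\wedge j}$$
inducing the evident inclusion in homology.

If some symbol is not $z$, start with the suspension of the smash product of all such factors. They are subcomplexes of $W^+$. Otherwise, start with the map $S^{4n+1}\to\Sigma W^+\wedge W^+$ of Lemma 5.1. In both cases the domain $T$ is a double suspension.

For a double suspension $T$, the map $S^{2n+2}\to\Sigma^2W^+$ gives a map $T\wedge S^{2n}\to T\wedge W^+$ inducing $x\mapsto x\otimes z$. Use this to append the remaining $z$'s one at a time, and then permute the factors.

Compose these maps with the James inclusions $\Sigma(W^+)^{\wedge j}\to\Sigma\Omega L$. The patterns of length one are accounted for by $\Sigma W^+$. By (a), the composite
$$\Sigma W^+\vee\bigvee_\Pi\Sigma Y_\Pi\longrightarrow\Sigma\Omega L\xrightarrow{\Sigma\Omega\varphi}\Sigma\Omega N$$
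is a mod 2 homology isomorphism. So $\Sigma\Omega\varphi$ has a 2-local section $s$. Then $\varphi\circ\mathrm{ev}_L\circ s\simeq\mathrm{ev}_N$. Hence the adjoint of $\mathrm{ev}_L\circ s$ is a section of $\Omega\varphi$. ∎

**Proof of Theorem B(2).** Choose $y_1$ with $b(y_1,y_1)$ of order $q$. If $\delta=1$, also choose $y_2$ of order 2 with $b(y_2,y_2)\ne0$. Adding $2y_1$ to $y_2$ if necessary, we have $b(y_1,y_2)=0$.

These elements span a subgroup on which $b$ is nonsingular, so they extend to a basis of $G$. Thus $\overline M=\Sigma W\vee Z$ with $Z=M(G'',n)$. The attaching map $g$ of $N=M/Z$ satisfies $\omega(g)=\sum[u_i,v_i]$.

Let $\rho:\Sigma W\to\overline M$ be $\chi$ if $\delta=0$, and $(\chi,\chi')$ if $\delta=1$. Proposition 3.2 and (3.2) give $qf=\rho\circ\Theta$. So $\rho$ extends to a map $L\to M$ of degree $q$ on the top cell.

The composite $\varphi:L\to M\to N$ is, up to homotopy, the identity on $\Sigma W$. By Proposition 5.2(b), $\Omega\varphi$ has a 2-local section $s$. Hence $\Omega M\to\Omega N$ has one too, and (2.2) gives
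$$\Omega M\simeq_2\Omega N\times\Omega(\Omega N\ltimes Z).$$

The attaching map of $V$ is $g_q$ or $g_4+g_2$. So there is also a map $\varphi':L\to V$ as in Proposition 5.2. By part (a), $\Omega\varphi$ and $\Omega\varphi'$ induce the same homomorphism $T(U,z)\to A$. Therefore $\Omega\varphi'\circ s:\Omega N\to\Omega V$ induces the identity of $A$ and is a 2-local equivalence. Now apply (2.1). ∎

## 6. Proof of Theorem B(3)

If (1) does not apply, then $m=1$, and nonsingularity of the top block gives $\epsilon=1$. If (2) does not apply either, then $q=2$ and $G=\mathbb Z/2$.

We have $\omega=[u,v]$. For $n=2$, an extra term $u^3$ is excluded because $\omega$ and $[u,v]$ are primitive and $u^3$ is not. So $H_*\Omega M=\mathbb F_2[u,v]$, with $Sq^1_*v=u$.

By the Milnor–Moore theorem, decomposable primitives in this Hopf algebra are squares of primitives. So the nonzero homogeneous primitives are the $u^{2^k}$ and, for odd $n$, the $v^{2^k}$. These lie in distinct degrees.

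Suppose $\Omega M_{(2)}\simeq Y\times Y'$ with both factors noncontractible. One factor, say $Y'$, has its first nonzero reduced homology in a degree $d\ge n$. A nonzero class $x\in H_dY'$ is spherical. So it is primitive and is killed by all positive dual Steenrod operations. Since $Sq_*^{2^k}v^{2^k}=u^{2^k}$, we must have $x=u^{2^k}$ for some $k$.

Let $y\in H_{d+1}Y'$ be the projection of $u^{2^k-1}v$. Then $Sq^1_*y=x\neq0$. Also $y$ is primitive, because $d+1<2d$. But every primitive of degree greater than $n$ is a square and so has zero Bockstein. This is a contradiction. ∎

## 7. The classification

Part (b) of the next lemma is due to Mukai [Mu]. We include a proof.

**Lemma 7.1.** *Let $p=2$.*

(a) *When $g_q$ is defined, it lies in $\Lambda(P(q))$ if and only if $(n,q)$ is exceptional.*

(b) *If $n\equiv1\pmod4$, then $4g_2\ne0$.*

*Proof.* (a) First let $q=2$, and suppose $g_2=\psi h$. Then $\gamma=\psi\mathbf j$ is killed by 2. By Lemma 3.3(a), its adjoint has Hurewicz image $u^2$.

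For $n=2$ this is impossible, since $\pi_3P^3(2)=\mathbb Z/4$ makes $\gamma$ divisible by 2. For odd $n$, it says that the bottom class $x$ of $P(2)\cup_\gamma e^{2n}$ has nonzero square. But $x^2=Sq^1Sq^{n-1}x=0$, because $H^{2n-1}=0$.

Now let $q\ge4$, so that the condition reads $qg_q=0$. If it holds, we can take $W^+=X(q)\vee S^{2n}$ in §5. By Proposition 5.2(a), $v^2$ is spherical in $\Omega V_q$. The bundle projection then gives an element of odd Hopf invariant in $\pi_{2n+1}S^{n+1}$. So $n=3$ or $7$ by [Ad].

For these $n$, let $N$ be the pullback of the Hopf fibration $\nu:S^{2n+1}\to S^{n+1}$ along the degree $q$ map $[q]$. Its attaching map $g$ satisfies $qg=qg_q$, by Lemma 3.1(a). So $qg_q=0$ if and only if there is a map $S^{2n+1}\to N$ of degree $q$.

The bundle map $N\to S^{2n+1}$ has degree $q$. So such a map exists if and only if $[q]\circ\beta=q^2\nu$ for some $\beta\in\pi_{2n+1}S^{n+1}$. Comparing Hopf invariants, $\beta=\nu+\Sigma\beta'$.

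Recall that $\pm w_{n+1}=2\nu-\Sigma\nu'$, where $\nu'$ generates $\pi_{2n}S^n=\mathbb Z/12$ or $\mathbb Z/120$, and that suspension is injective on this group [To]. The distributive law gives
$$[q]\circ\beta-q^2\nu=\Sigma\Big(q\beta'-\tbinom q2\nu'\Big).$$
This can be made zero exactly when $q\ge8$ for $n=3$, and when $q\ge16$ for $n=7$.

(b) Work 2-locally and suppose $\mathbf iw_n\eta=0$. Let $F$ be the fibre of $\pi:P(2)\to S^{n+1}$. It retracts onto its bottom cell $S^n$, because $\pi$ extends to the bundle projection $V_2\to S^{n+1}$.

In $\pi_{2n}F$ we have $w_n\eta=\partial\xi$ for some $\xi\in\pi_{2n+1}S^{n+1}$. The kernel of $\partial$ is finite, so $\xi$ has finite order and is a suspension. Since $w_{n-1}\eta\ne0$, the EHP sequence shows that $\xi=\Sigma^2\beta$. Applying the retraction gives $w_n\eta=\pm2\Sigma\beta$.

Write $w_n=\Sigma\tau$. Then $H(\tau)=\eta$, because $w_n$ is not a double suspension. By the EHP sequence, $\tau\eta\mp2\beta$ is a multiple of $w_{n-1}\eta^2$. Taking Hopf invariants gives $\eta^2=0$, a contradiction. ∎

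**Proof of Theorem C.**

*Sufficiency.* By Lemma 2.1 we may work one prime at a time. At odd primes, use Proposition 4.1 for even $n$ and [HT, Theorem 1.1] for odd $n$.

At 2, the formulas of Theorem B(1) and (2) depend only on $G$, $\epsilon$ and $\delta$. Suppose $(n,q)$ is exceptional. If $m=1$, then $\epsilon=1$ for both complexes. If $m\ge2$, then $K$ does not depend on $\epsilon$, because $qg_q=0$.

There remains the case $n=2$ and $G_{(2)}=\mathbb Z/2$. The group $\pi_4P(2)$ has order dividing 4, and $2g_2\ne0$ by Lemma 7.1(a). So it is cyclic, generated by $g_2$. Thus $f=\pm g_2$ and $M\simeq_2V_2$.

*Necessity.* First, $G=\pi_{n-1}\Omega M$. Now take $p=2$. We have
$$\pi_{2n-1}M=\pi_{2n-1}\overline M,\qquad\pi_{2n}M=\pi_{2n}\overline M/\langle f\rangle.$$
The order of $\pi_{2n}M/J(M)$ is an invariant of the space $\Omega M$, since $\eta\in\pi_{2n}S^{2n-1}$ is a suspension. The order of the finite group $\pi_{2n}\overline M/J(\overline M)$ depends only on $G$.

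So $\Omega M$ determines the order of $f$ modulo $J(\overline M)$. By (3.2), it determines whether $f\in\Lambda$. By Proposition 3.2 and Lemma 7.1, projecting to the summands $P_i$, this happens exactly when $\delta=0$ and either $\epsilon=0$ or $(n,q)$ is exceptional.

It remains to distinguish $(\epsilon,\delta)=(1,0)$, $(0,1)$ and $(1,1)$ when $q=4$ and $n\equiv1\pmod4$. In these cases $f$ has order 8, and
$$4f=\epsilon\,\chi\circ4g_4+\delta\,\chi'\circ4g_2.$$
For $s=2,4$, consider the following property.

> $(\mathcal P_s)$ There is a map $\rho:P(s)\to M$, split injective on $\pi_n$, with $\rho\circ4g_s=0$.

Since $4g_s$ is a suspension by §5, this depends only on the space $\Omega M$.

A map $\rho$ that is split injective on $\pi_n$ compresses to the inclusion of a wedge summand of $\overline M$. So $\rho\circ4g_s$ has order exactly 2 in $\pi_{2n}\overline M$. It therefore dies in $M$ if and only if it equals $4f$.

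Any map between $P(2)$ and $P(4)$, in either direction, kills one of the two mod 2 homology generators. It thus carries $g_s$ to a class with $c=0$, and so kills $4g_s$ by Lemma 3.1(a). Hence $\rho\circ4g_s$ projects trivially to every summand of the other order.

It follows that $(\mathcal P_4)$ holds exactly for $(\epsilon,\delta)=(1,0)$, with $\rho=\chi$, and that $(\mathcal P_2)$ holds exactly for $(0,1)$, with $\rho=\chi'$. This separates the three cases. ∎

## References

[Ad] J. F. Adams, On the non-existence of elements of Hopf invariant one, *Ann. of Math.* 72 (1960).

[AH] J. F. Adams and P. J. Hilton, On the chain algebra of a loop space, *Comment. Math. Helv.* 30 (1956).

[An] D. Anick, Non-commutative graded algebras and their Hilbert series, *J. Algebra* 78 (1982).

[Ba] S. Basu, The homotopy type of the loops on $(n-1)$-connected $(2n+1)$-manifolds, arXiv:1810.07549.

[BCHST] S. Basu, S. Chenery, R. Huang, L. Stanton and S. Theriault, Local inertness of Poincaré duality complexes, arXiv:2608.17563.

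[BT] P. Beben and S. Theriault, Homotopy groups of highly connected Poincaré duality complexes, *Doc. Math.* 27 (2022).

[BW] P. Beben and J. Wu, The homotopy type of a Poincaré duality complex after looping, *Proc. Edinb. Math. Soc.* 58 (2015).

[Br] W. Browder, Torsion in H-spaces, *Ann. of Math.* 74 (1961).

[CMN] F. R. Cohen, J. C. Moore and J. A. Neisendorfer, Torsion in homotopy groups, *Ann. of Math.* 109 (1979).

[Gr] B. Gray, On the homotopy groups of mapping cones, *Proc. London Math. Soc.* 26 (1973).

[Hi] P. J. Hilton, A note on the P-homomorphism in homotopy groups of spheres, *Proc. Cambridge Philos. Soc.* 51 (1955).

[HW] P. J. Hilton and J. H. C. Whitehead, Note on the Whitehead product, *Ann. of Math.* 58 (1953).

[Hu] R. Huang, Homotopy of simply connected complexes with a spherical pair, arXiv:2601.02247.

[HT] R. Huang and S. Theriault, Loop space decompositions of $(2n-2)$-connected $(4n-1)$-dimensional Poincaré duality complexes, arXiv:2106.08055.

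[Mu] J. Mukai, On the attaching map in the Stiefel manifold of 2-frames, *Math. J. Okayama Univ.* 33 (1991).

[ST] L. Stanton and S. Theriault, Loop spaces of $n$-dimensional Poincaré duality complexes whose $(n-1)$-skeleton is a co-H-space, arXiv:2502.15385.

[To] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Princeton University Press, 1962.

[Wh] G. W. Whitehead, *Elements of Homotopy Theory*, Springer, 1978.
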